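\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ii}{\sqrt{-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\bpa}{\bar\partial}
\newcommand{\Str}{\operatorname{Str}}

\begin{document}
\title[The Hessian of the BCOV torsion]{A Direct Computation of the
Hessian of the BCOV Torsion on Calabi-Yau Moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a new proof of the theorem of Fang and Lu which expresses the
complex Hessian of the BCOV torsion through the generalized Hodge
metrics and the Weil-Petersson metric. The proof uses neither Quillen
metrics, nor the families index theorem, nor characteristic classes.
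By the K\"ahler identities, the Hessian is the difference of the two
boundary values of one heat supertrace. The value at large time is the
alternating sum of the Hodge metrics. The value at small time is read
off from the first three terms of the heat parametrix.
\end{abstract}

\keywords{Calabi-Yau manifold, analytic torsion, heat kernel}
\maketitle
\tableofcontents

\section{Introduction}

By a polarized Calabi-Yau manifold we mean a compact connected complex
manifold $Z$ of dimension $n$, with trivial canonical bundle, together
with an ample line bundle. Yau's theorem gives $Z$ a distinguished
Ricci-flat metric. The moduli space $\mathcal M$ of $Z$ therefore
carries objects of two kinds. Those of the first kind come from
cohomology: the Weil-Petersson metric $\omega_{WP}$ (see \cite{Tian}),
the Hodge metric $\omega_H$ of Lu~\cite{Lu}, and the generalized Hodge
metrics $\omega_{H^k}$ of Fang and Lu~\cite{FL}. Those of the second
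kind come from the spectrum. The best known is the torsion of
Bershadsky, Cecotti, Ooguri and Vafa~\cite{BCOV1,BCOV2},
\[
T=\prod_{p,q}(\det\Delta'_{p,q})^{(-1)^{p+q}pq},
\]
in which $\det\Delta'_{p,q}$ is the zeta-regularized product of the
nonzero eigenvalues of the $\bpa$-Laplacian on $(p,q)$-forms. The
subject of this paper is the identity which links the two kinds.

\begin{theorem}[Fang-Lu]\label{main}
Let $\chi_Z$ be the Euler number of $Z$. On $\mathcal M$ we have
\begin{equation}\label{eq:main}
\sum_{k=0}^{2n}(-1)^k\omega_{H^k}-\frac{\ii}{2\pi}\pa\bpa\log T
=\frac{\chi_Z}{12}\,\omega_{WP}.
\end{equation}
If $Z$ is primitive, that is, if $\omega_{H^k}=0$ for $k<n$, this reads
\begin{equation}\label{eq:prim}
\omega_H=(-1)^n\Big(\frac{\ii}{2\pi}\pa\bpa\log T
+\frac{\chi_Z}{12}\,\omega_{WP}\Big).
\end{equation}
\end{theorem}

Here $\omega_{H^k}=\omega_{H^{2n-k}}$ for $k>n$. In the arXiv text of
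\cite{FL} the sum is printed with upper limit $n$, although the
determinant line used in the proof involves all degrees. This makes no
difference for primitive manifolds. In general the limit has to be
$2n$, as in \cite{EFM}; see Remark~\ref{range}.

The proof in \cite{FL} follows \cite{BCOV2} in applying the curvature
theorem for Quillen metrics of Bismut, Gillet and Soul\'e~\cite{BGS}.
So do the later proofs that we know of \cite{FLY,EFM,Zhang}. That
theorem carries nearly all the difficulty: it takes three papers, and
rests in turn on Bismut's local index theorem for
families~\cite{Bismut}. After quoting it, one evaluates a Todd form,
applies the Gauss-Bonnet formula, and computes the curvature of the
Hodge bundles.

We need none of these steps. Our tools are Hodge theory and the
classical heat parametrix, written in Weyl symbols. Along a disk with
coordinate $t$, the K\"ahler identities give
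\[
\pa_t\pa_{\bar t}\sum_{p,q}(-1)^{p+q}pq\operatorname{Tr}e^{-u\Delta_{p,q}}
=-uG''(u)
\]
for an explicit supertrace $G$. The Hessian of $\log T$ is thus the
slope of $G$ at $u=\infty$ minus the coefficient of $u$ in $G$ at
$u=0$. The first number is the alternating sum of the Hodge metrics,
by their definition. The second is a heat coefficient of a
perturbation $\Delta_\eps$ of the Laplacian on a single fiber. The
main observation of the paper (Lemma~\ref{key}) is that the second
Moyal bracket of the symbol of $\Delta_\eps$ with itself is a
\emph{constant}, namely $4\eps^2$ times the Weil-Petersson metric.
Because of this, no Gaussian integral has to be evaluated, and
$\chi_Z$ enters simply as the supertrace of $e^{-u\Delta}$.

The idea of writing the Hessian as a boundary term comes from physics
\cite{CV,BCOV1}. Closest to our argument is the formal computation of
Marcus and Yankielowicz \cite[\S8]{MY}, who find the large time term
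directly but take the small time term from the Quillen anomaly. For
Landau-Ginzburg models on $\mathbb C^n$, the analogues of
Proposition~\ref{variation} and of \eqref{boundary} are due to
Tang~\cite{Tang}; see also Tang and Yan~\cite{TY}. The expansion
\eqref{wigner} is Wigner's~\cite{Wigner}, and Smilga~\cite{Smilga}
applied it to supertraces. Giving weights to the odd variables is an
idea of Getzler~\cite{Getzler}, and Voronov~\cite{Voronov} studied
such symbols for the Hodge Laplacian. The term next to the Euler form
in the de Rham heat supertrace is treated by invariant theory in
\cite{GKV}. We were led to Lemma~\ref{key} by Ustinovskiy's
description of a Ricci tensor as a Lie-theoretic square of the inverse
metric~\cite{Ust}.

Section~\ref{sec:metrics} describes the metrics by means of a
horizontal lift. Section~\ref{sec:torsion} proves Theorem~\ref{main},
with the small time coefficient computed in Appendix~\ref{app}.

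\section{Horizontal Lifts and Hodge Metrics}\label{sec:metrics}

An identity between $(1,1)$-forms may be tested on holomorphic disks
in the local uniformizations of $\mathcal M$. So let $\mathfrak X\to S$
be a family of polarized Calabi-Yau manifolds $Z_t$ over a small disk.
Each of our metrics is then a form
$\omega_\bullet=\frac{\ii}{2\pi}h_\bullet\,dt\wedge d\bar t$.

\begin{definition}
The function $h_{WP}$ is the mean value over $Z_t$ of $|A|^2$, where
$A$ is the harmonic Kodaira-Spencer form of $\pa_t$. For $k\le n$,
$h_{PH^k}$ is the squared Hilbert-Schmidt norm of the part of type
$(-1,1)$ of the Gauss-Manin derivative along $\pa_t$, acting on the
primitive cohomology $PH^k$. We set
\[
h_H=h_{PH^n},\qquad h_{H^k}=h_{H^{2n-k}}=h_{PH^k}+h_{PH^{k-2}}+\cdots.
\]
\end{definition}

These agree with the metrics of \cite{FL}, where $h_{WP}$ is normalized
as $\|A\lrcorner\,\Omega\|^2/\|\Omega\|^2$ for a holomorphic volume
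form $\Omega$. The facts in this section are essentially known
\cite{Siu,Tian,Sch,BCS}, and we prove them in the form we need.

Take a curvature form of the polarization which is positive on the
fibers, and add $\ii\pa\bpa\phi$, where $\phi$ is the normalized
fiberwise solution of Yau's equation. By the implicit function theorem
$\phi$ is smooth. We get a closed real $(1,1)$-form $\omega$ on
$\mathfrak X$ which restricts to the Ricci-flat metrics. (Any fixed
positive multiple of $\omega$ would serve as well.) Locally
$\omega=\ii\pa\bpa K$, and we put $g_{i\bar j}=K_{i\bar j}$. Latin
indices refer to the fiber, subscripts on functions are derivatives,
and repeated indices are summed.

Fix a relative holomorphic volume form $\Omega$. We use only
coordinates $(z,t)$ in which $\Omega=dz^1\wedge\dots\wedge dz^n$; they
are obtained from arbitrary ones by changing $z^1$. Since $|\Omega|$ is
constant on each Ricci-flat fiber, $\kappa=\log\det(g_{i\bar j})$ is a
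function on $S$. The horizontal lift of $\pa_t$ is
\[
v=\pa_t+a^i\pa_i,\qquad a^i=-g^{i\bar j}K_{t\bar j}.
\]
Letting $\mu,\nu$ run over $t,1,\dots,n$, we have
$K_{\mu\bar j}v^\mu=0$. We put
\[
A^i_{\bar j}=\pa_{\bar j}a^i,\qquad c=K_{\mu\bar\nu}v^\mu\overline{v^\nu}.
\]
The field $v$, the tensor $A$ and the real function $c$ are globally
defined, and $A$ represents the Kodaira-Spencer class. From
$\pa_ig^{i\bar j}=-g^{k\bar j}\kappa_k$ we get
\begin{equation}\label{div}
\pa_ig^{i\bar j}=\pa_{\bar j}g^{i\bar j}=0,\qquad \pa_ia^i=-\kappa_t .
\end{equation}

\begin{lemma}
Let $Y^i=a^i$, or let $Y^i=g^{i\bar j}$ with $j$ fixed. Then
\begin{equation}\label{harm}
g^{k\bar l}\pa_k\pa_{\bar l}Y^i-\pa_kg^{i\bar l}\,\pa_{\bar l}Y^k=0.
\end{equation}
Moreover $g^{k\bar l}A^i_{\bar l}$ is symmetric in $i$ and $k$, and
\begin{gather}
\bar v(a^i)=-g^{i\bar j}c_{\bar j},\label{grad}\\
|A|^2+g^{i\bar j}c_{i\bar j}=h_{WP}.\label{wp}
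\end{gather}
\end{lemma}

{\bf Proof.} In both cases $Y^i=g^{i\bar m}f_{\bar m}$, with $f=-K_t$ or
$f=\bar z^j$. Hence
\[
g^{k\bar l}\pa_{\bar l}Y^i
=g^{k\bar l}g^{i\bar m}(f_{\bar l\bar m}-K_{r\bar l\bar m}Y^r)
=g^{i\bar l}\pa_{\bar l}Y^k .
\]
This is the stated symmetry. Applying $\pa_k$ and using \eqref{div}, we
obtain \eqref{harm}. As $g^{k\bar l}\Gamma^i_{km}=-\pa_mg^{i\bar l}$,
the case $Y=a$ says that $\bpa^*A=0$. So $A$ is harmonic.

Using $K_{\mu\bar j}v^\mu=0$, its conjugate, and its derivative along
$\bar v$, we find
\[
c_{\bar j}=v^\mu\,\bar v(K_{\mu\bar j})=-g_{i\bar j}\,\bar v(a^i),
\]
which is \eqref{grad}. Apply $\pa_i$ to \eqref{grad}. By \eqref{div}
the result is
\[
-\kappa_{t\bar t}+\overline{A^j_{\bar i}}A^i_{\bar j}=-g^{i\bar j}c_{i\bar j},
\]
and $\overline{A^j_{\bar i}}A^i_{\bar j}=|A|^2$ by the symmetry. So the
left side of \eqref{wp} is constant on $Z_t$. Its mean value is
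$h_{WP}$.
\qed

\medskip

From now on $\pa$, $\bpa$ and $\Delta$ act along the fibers, $\iota_i$
is the contraction with $\pa_i$, and $[\ ,\ ]$ is the supercommutator.
With $\lambda=\ii\Lambda=g^{i\bar j}\iota_{\bar j}\iota_i$, the K\"ahler
identities are
\begin{equation}\label{kahler}
\bpa^*=[\pa,\lambda],\qquad \pa^*=-[\bpa,\lambda],\qquad
\Delta=[\bpa,\bpa^*]=[\pa,\pa^*],
\end{equation}
and all other brackets among $\pa,\bpa,\pa^*,\bpa^*$ vanish.

The Lie derivatives along $v$ and $\bar v$ act on families of forms on
the fibers. Since $\mathcal L_vdz^i=da^i$ and $\mathcal L_vd\bar z^j=0$,
they split as
\[
\mathcal L_v=D+C,\qquad \mathcal L_{\bar v}=\bar D+\bar C,\qquad
C=A^i_{\bar j}\,d\bar z^j\wedge\iota_i ,
\]
where $D$ and $\bar D$ preserve the bidegree. By the symmetry of $A$,
the conjugate $\bar C$ is also the adjoint of $C$. For a family $X$ of
operators on the fibers we write
\[
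\nabla X=[D,X],\quad \bar\nabla X=[\bar D,X],\quad
\delta_1X=[\pa^*,X],\quad \delta_2X=[\bpa,X].
\]

\begin{lemma}\label{relations}
The operator $C$ commutes with $L=\omega\wedge$ and with $\Lambda$, and
\begin{gather*}
\delta_1C=\delta_2C=0,\qquad \nabla\Delta=[\bpa^*,[\pa,C]],\qquad
\bar\nabla C=\delta_2\delta_1c,\\
\bar\nabla\pa=\delta_2\bar C,\qquad
\bar\nabla\bpa^*=-\delta_1\bar C,\qquad
\bar\nabla\Delta=\delta_1\delta_2\bar C .
\end{gather*}
\end{lemma}

{\bf Proof.} The form $\mathcal L_v\omega=d\iota_v\omega=\ii\,dc\wedge d\bar t$
vanishes on the fibers. So $\mathcal L_v$ commutes with $L$ and
$\Lambda$, and by type so do $D$ and $C$. The three components of
$[\mathcal L_v,d]=0$ are
\[
\nabla\pa=0,\qquad \nabla\bpa=[\pa,C],\qquad [\bpa,C]=0 .
\]
Their brackets with $\lambda$ are, by \eqref{kahler},
\[
\nabla\bpa^*=0,\qquad \nabla\pa^*=-[\bpa^*,C],\qquad [\pa^*,C]=0 .
\]
These six relations and their conjugates give every formula except the
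one for $\bar\nabla C$. That operator is the part of type $(-1,1)$ of
$[\mathcal L_{\bar v},\mathcal L_v]=[d,\iota_{[\bar v,v]}]$, so it equals
$[\bpa,\bar v(a^i)\iota_i]$. By \eqref{grad},
$\bar v(a^i)\iota_i=[\pa^*,c]$.
\qed

\medskip

Let $\Pi$ be the harmonic projection, and let $\Str$ be the trace
taken with the sign $(-1)^k$ on $k$-forms.

\begin{proposition}\label{hodge}
We have $\Str(C\Pi\bar C\Pi)=\sum_{k=0}^{2n}(-1)^kh_{H^k}$.
\end{proposition}

{\bf Proof.} The Gauss-Manin derivative is induced by $\mathcal L_v$, so
its part of type $(-1,1)$ is $\Pi C\Pi$. This operator commutes with
$L$ and $\Lambda$, and its adjoint is $\Pi\bar C\Pi$. The Lefschetz
decomposition is orthogonal, and $L^r$ is a multiple of an isometry on
each $PH^j$. Hence the squared Hilbert-Schmidt norm of $\Pi C\Pi$ on
$H^k$ is $h_{H^k}$.
\qed

\section{The Hessian of the BCOV Torsion}\label{sec:torsion}

We use the following standard properties of an operator of Laplace
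type on a closed manifold, depending smoothly on parameters
\cite[Chapter 2]{BGV}. Its heat kernel is smooth in the parameters, and
the derivatives are given by Duhamel's formula. On the diagonal, the
kernel has an asymptotic expansion in powers of the time $u\to0$, which
may be differentiated in $u$ and in the parameters.

Let $P$ and $Q$ multiply $(p,q)$-forms by $p$ and $q$. Write
$e_u=e^{-u\Delta}$ and set
\[
\Theta(u)=\Str(PQe_u),\qquad U=-\int_0^ue_{u-r}\bar Ce_r\,dr,\qquad
G(u)=\Str(ce_u-CU).
\]
A prime on $G$ or $U$ is a derivative in $u$.

\begin{proposition}\label{variation}
We have $\pa_t\pa_{\bar t}\Theta(u)=-uG''(u)$.
\end{proposition}

{\bf Proof.} The supertrace vanishes on the supercommutator of a
differential operator with a smoothing operator $Y$. This has two
consequences. First, $\pa_t\Str Y=\Str\nabla Y$ and
$\pa_{\bar t}\Str Y=\Str\bar\nabla Y$, because in a smooth
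trivialization of $\mathfrak X$ the operator $D-\pa_t$ acts along the
fibers. Second, for differential operators $X$ (even) and $b_1,b_2$
(odd),
\begin{equation}\label{parts}
\Str\big([b_1,[b_2,X]]\,Y\big)=-\Str\big(X\,[b_2,[b_1,Y]]\big).
\end{equation}

Now $[\pa,[\bpa^*,PQ]]=[\pa,P\bpa^*]=-\pa\bpa^*$. So Duhamel's formula,
Lemma~\ref{relations} and \eqref{parts} give
\begin{equation}\label{first}
\pa_t\Theta=-u\Str\big((\nabla\Delta)PQe_u\big)=-u\Str(C\pa\bpa^*e_u).
\end{equation}
We differentiate the last supertrace in $\bar t$. Note that
$\delta_1\pa=\delta_2\bpa^*=\Delta$ and
$\delta_1\bpa^*=\delta_2\pa=0$. The derivative of $C$ contributes
\begin{equation}\label{second}
\Str\big((\delta_2\delta_1c)\pa\bpa^*e_u\big)
=-\Str\big(c\,\delta_1\delta_2(\pa\bpa^*)e_u\big)=\Str(c\Delta^2e_u).
\end{equation}
Duhamel's formula gives $\bar\nabla e_u=\delta_1\delta_2U$, so the
derivative of the other factors is
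\[
\bar\nabla(\pa\bpa^*e_u)
=(\delta_2\bar C)\bpa^*e_u-\pa(\delta_1\bar C)e_u+\pa\bpa^*\delta_1\delta_2U .
\]
By the Leibniz rule, this equals
\[
\delta_1\big(\pa\bar Ce_u+\pa\bpa^*\delta_2U\big)
+\delta_2\big(\bar C\bpa^*e_u+\Delta\bpa^*U\big)
-\big(\bar C\Delta e_u+\Delta\bar Ce_u+\Delta^2U\big).
\]
Since $\delta_1C=\delta_2C=0$, the first two terms have supertrace zero
against $C$. Since $U'=-\bar Ce_u-\Delta U$, the last parenthesis is
$U''$. Together with \eqref{second}, this shows that
$\pa_{\bar t}\Str(C\pa\bpa^*e_u)=G''(u)$.
\qed

\begin{proposition}\label{ends}
As $u\to\infty$, the function $G'(u)$ converges exponentially fast to
\[
G'(\infty)=\sum_{k=0}^{2n}(-1)^kh_{H^k}.
\]
As $u\to0$, the function $G$ has an expansion in powers of $u$, and
the coefficient of $u$ is
\[
G_1=\frac{\chi_Z}{12}\,h_{WP}.
\]
\end{proposition}

{\bf Proof.} Split each heat operator in $G$ as $\Pi+(e_r-\Pi)$. In
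$-\Str(CU)$, the term with two factors $\Pi$ is
$u\Str(C\Pi\bar C\Pi)$. Each term with one factor $\Pi$ is a primitive
of an exponentially decreasing function, and so is $\Str(ce_u)$. The
remaining term decreases exponentially with its derivatives, because
one of $r$ and $u-r$ is at least $u/2$. The first claim now follows
from Proposition~\ref{hodge}.

For the second, fix the fiber and put
\begin{equation}\label{perturbed}
\Delta_\eps=\Delta+\eps(C+\bar C)-\eps^2c,\qquad\eps\in\mathbb R .
\end{equation}
Then $\pa_\eps\Str e^{-u\Delta_\eps}
=-u\Str\big((C+\bar C-2\eps c)e^{-u\Delta_\eps}\big)$. Differentiate
again at $\eps=0$. The terms with two factors $C$ or two factors
$\bar C$ change the bidegree, so they have no trace. The two mixed
terms are equal. Hence $uG(u)$ is the coefficient of $\eps^2$ in
$\Str e^{-u\Delta_\eps}$, and the claim is Theorem~\ref{local}.
\qed

\medskip

{\bf Proof of Theorem~\ref{main}.} By definition $\log T=-\zeta'(0)$,
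where
\[
\zeta(s)=\frac1{\Gamma(s)}\int_0^\infty u^{s-1}
\big(\Theta(u)-\Theta(\infty)\big)\,du .
\]
The Hodge numbers are constant. So $\Theta(\infty)$ does not depend on
$t$, the nonzero spectrum is locally bounded away from $0$, and we may
differentiate under the integral. For $\operatorname{Re}s$ large,
Proposition~\ref{variation} and an integration by parts give
\[
\pa_t\pa_{\bar t}\zeta(s)
=\frac{s}{\Gamma(s)}\int_0^\infty u^{s-1}\big(G'(u)-G'(\infty)\big)\,du .
\]
The continuation of this integral has at most a simple pole at $s=0$,
with residue $G_1-G'(\infty)$, while $s/\Gamma(s)=s^2+O(s^3)$.
Therefore
\begin{equation}\label{boundary}
\pa_t\pa_{\bar t}\log T=G'(\infty)-G_1 .
\end{equation}
By Proposition~\ref{ends}, this is \eqref{eq:main}. If $Z$ is
primitive, only the term $k=n$ is left, and
$\omega_{H^n}=\omega_{PH^n}=\omega_H$. This gives \eqref{eq:prim}.
\qed

\begin{remark}\label{range}
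The sum in \eqref{eq:main} cannot be stopped at $n$, even for simply
connected $Z$. For a product of two polarized K3 surfaces, the terms
with $k>4$ add up to $\omega_{H^6}=\omega_{H^2}$. This form is not
zero, since deforming one factor moves the class of its holomorphic
$2$-form.
\end{remark}

\appendix
\section{Heat Supertrace and the Weil-Petersson Metric}\label{app}

In this Appendix we work on one fiber $Z$, with the operator
$\Delta_\eps$ of \eqref{perturbed}. Everything is expanded in powers of
$\eps$.

\begin{theorem}\label{local}
In the expansion of $\Str e^{-u\Delta_\eps}$ at $u=0$, the coefficient
of $\eps^2u^2$ is $\chi_Zh_{WP}/12$.
\end{theorem}

We first recall the Weyl calculus in one of our charts. Let
$\alpha,\beta$ run over $1,\dots,n,\bar1,\dots,\bar n$. Represent
$\pa_\alpha$ by an even variable $p_\alpha$, and represent
$dz^\alpha\wedge$ and $\iota_\alpha$ by odd variables $\theta^\alpha$
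and $\eta_\alpha$. Graded symmetric ordering identifies differential
operators on forms with polynomials in $p,\theta,\eta$ whose
coefficients are smooth functions on the chart. Composition becomes
the Moyal product (see \cite{BM} for the odd variables)
\[
F\star F'=\sum_{k\ge0}\frac{\{F,F'\}_k}{2^kk!}
=FF'+\tfrac12\{F,F'\}_1+\tfrac18\{F,F'\}_2+\cdots .
\]
Here $\{F,F'\}_k$ is obtained by applying $k$ times the operator
\[
\mathcal P=\pa_{p_\alpha}\otimes\pa_\alpha-\pa_\alpha\otimes\pa_{p_\alpha}
-\pa_{\eta_\alpha}\otimes\pa_{\theta^\alpha}
-\pa_{\theta^\alpha}\otimes\pa_{\eta_\alpha}
\]
to $F\otimes F'$, with left derivatives and the usual sign rule, and
then multiplying the two factors. For example
$\eta_1\star\theta^1=\eta_1\theta^1+\frac12$. The bracket
$\{\ ,\ \}_k$ is graded symmetric for even $k$ and graded
antisymmetric for odd $k$.

Let $\sigma_0$ be the symbol of $\Delta$. The symbol of $\Delta_\eps$ is
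\[
\sigma=\sigma_0+\eps(C+\bar C)-\eps^2c,\qquad
C=A^i_{\bar j}\theta^{\bar j}\eta_i,\quad
\bar C=\overline{A^j_{\bar i}}\,\theta^i\eta_{\bar j}.
\]

\begin{lemma}\label{key}
We have $\{\sigma,\sigma\}_2=4\eps^2h_{WP}$.
\end{lemma}

{\bf Proof.} The symbols $\theta^ip_i$ and $\theta^{\bar j}p_{\bar j}$ of
$\pa$ and $\bpa$ are quadratic. So the supercommutators with $\pa$ and
$\bpa$ act on symbols by the first bracket alone, that is, by
\[
d'=\theta^i\pa_i+p_i\pa_{\eta_i},\qquad
d''=\theta^{\bar j}\pa_{\bar j}+p_{\bar j}\pa_{\eta_{\bar j}} .
\]
In particular $C=d''(a^i\eta_i)$. With
$\lambda=g^{i\bar j}\eta_{\bar j}\eta_i$, \eqref{kahler} gives
\begin{equation}\label{symbol}
\sigma_0=d''d'\lambda
=-(p_i+\theta^k\eta_i\pa_k)
(p_{\bar j}+\theta^{\bar l}\eta_{\bar j}\pa_{\bar l})\,g^{i\bar j}.
\end{equation}
Give $p$ the weight $1$, and $\theta,\eta$ the weight $\frac12$. Then
$\mathcal P$ lowers weights by $1$. As $d'$ and $d''$ are homogeneous
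derivations of $\star$, they are derivations of each bracket. They
annihilate $\sigma_0$, so they commute with $\{\sigma_0,\cdot\}_2$.

Suppose that $F$ contains neither $p$ nor $\theta$. Only the first and
last terms of $\mathcal P$ then act on $\sigma_0\otimes F$. Since
\eqref{symbol} is linear in $(p_i,\theta^i)$ and linear in
$(p_{\bar j},\theta^{\bar j})$, the operator $\mathcal P^2$ must use one
unbarred and one barred index. Writing
$N^\beta_\alpha=\eta_\alpha\pa_{\eta_\beta}$, we get
\begin{multline*}
-\tfrac12\{\sigma_0,F\}_2
=g^{i\bar j}\pa_i\pa_{\bar j}F-(\pa_kg^{i\bar j})N^k_i\pa_{\bar j}F\\
-(\pa_{\bar l}g^{i\bar j})N^{\bar l}_{\bar j}\pa_iF
+(\pa_k\pa_{\bar l}g^{i\bar j})N^k_iN^{\bar l}_{\bar j}F .
\end{multline*}
For $F=c$ the right side is $g^{i\bar j}c_{i\bar j}$. For $F=a^i\eta_i$
and $F=\lambda$ it is, respectively,
\[
\big(g^{k\bar l}\pa_k\pa_{\bar l}a^i-\pa_kg^{i\bar l}\,\pa_{\bar l}a^k\big)\eta_i,
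\qquad
2\big(g^{k\bar l}\pa_k\pa_{\bar l}g^{i\bar j}
-\pa_kg^{i\bar l}\,\pa_{\bar l}g^{k\bar j}\big)\eta_{\bar j}\eta_i .
\]
Both vanish by \eqref{harm}. Applying $d''$ to the first and $d''d'$ to
the second, and using conjugation for $\bar C$, we conclude that
\[
\{\sigma_0,C\}_2=\{\sigma_0,\bar C\}_2=\{\sigma_0,\sigma_0\}_2=0 .
\]

No variable of $C$ is paired by $\mathcal P$ with a variable of $C$, so
$\{C,C\}_2=0$, and likewise $\{\bar C,\bar C\}_2=0$. The term of weight
$0$ in $\theta^{\bar j}\eta_i\star\theta^k\eta_{\bar l}$ is
$\frac14\delta_i^k\delta^j_l$, so $\{C,\bar C\}_2=2|A|^2$. Altogether
\[
\{\sigma,\sigma\}_2=2\eps^2\big(\{C,\bar C\}_2-\{\sigma_0,c\}_2\big)
=4\eps^2\big(|A|^2+g^{i\bar j}c_{i\bar j}\big),
\]
and \eqref{wp} finishes the proof.
\qed

\medskip

Next we recall the heat parametrix. Put $p=\ii\,\xi$, with $\xi$ a real
covector. For a symbol $F$ which is a polynomial times the Gaussian
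$\exp(ug^{i\bar j}p_ip_{\bar j})$, let
\[
\langle F\rangle=(2\pi)^{-2n}\int_{\mathbb R^{2n}}\operatorname{str}F\,d\xi,
\]
where $\operatorname{str}$ is the supertrace on the exterior algebra.
For one pair of odd variables, the symbols $1,\theta,\eta$ have
supertrace zero. Hence $\operatorname{str}F$ is, up to a fixed sign,
the coefficient in $F$ of the product of all $4n$ odd variables. In
particular $\langle\ \rangle$ annihilates derivatives in $p$, $\theta$
and $\eta$.

The classical parametrix theorem, valid for every operator of Laplace
type (\cite{Greiner}, \cite[Chapter 1]{Gilkey}), says the following.
Solve the heat equation with initial value $1$ by a formal symbol, that
is, by a series of polynomials times the Gaussian. Then termwise
integration against $(2\pi)^{-2n}d\xi$ gives the expansion of the heat
kernel on the diagonal, relative to the Lebesgue measure of the chart.
The theorem is usually stated for left symbols. These differ from Weyl
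symbols by the operator $\exp(\frac12\pa_\alpha\pa_{p_\alpha})$, which
does not change the integrals. Thus, if
\begin{equation}\label{heat}
\pa_uE+\sigma\star E=0,\qquad E|_{u=0}=1,
\end{equation}
then $\langle E\rangle$ is the expansion of the pointwise supertrace of
$e^{-u\Delta_\eps}$. Equation \eqref{heat} has only one solution as a
power series in $u$, and only finitely many monomials contribute to a
given $\eps^ju^m$ in $\langle E\rangle$. So we may group the terms of
$E$ as we please. The Lebesgue measures of our charts agree on
overlaps, and define a constant multiple of the Riemannian measure.

\medskip

{\bf Proof of Theorem~\ref{local}.} Give $\eps$ the weight $1$ and $u$
the weight $-2$. By \eqref{symbol}, $\sigma$ is homogeneous of weight
$2$. Write $E=\sum E_k$, with $E_k$ of weight $-k$. By \eqref{heat},
$E_0=e^{-u\sigma}$. Next $E_1=0$, because
$\{\sigma,E_0\}_1=-u\{\sigma,\sigma\}_1E_0=0$. Finally
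\[
(\pa_u+\sigma)E_2=-\tfrac18\{\sigma,E_0\}_2,\qquad E_2|_{u=0}=0.
\]
By the chain rule,
$\{\sigma,E_0\}_2=(-u\{\sigma,\sigma\}_2+u^2B)E_0$, where $B$ does not
depend on $u$. Integrating in $u$ and then eliminating $B$, we find
\begin{equation}\label{wigner}
E_2=\Big(\frac{u^2}{16}\{\sigma,\sigma\}_2-\frac{u^3}{24}B\Big)E_0
=\frac{u^2}{48}\{\sigma,\sigma\}_2E_0-\frac u{24}\{\sigma,E_0\}_2 .
\end{equation}

Let $\rho_k=\langle E_k\rangle$. Taking the supertrace lowers the
weight by $2n$, and integrating in $\xi$ raises it by $2n$. So $\rho_k$
collects the terms $\eps^ju^m$ of the pointwise supertrace with
$j-2m=-k$. In particular, it is globally defined on $Z$.

The last term of \eqref{wigner} contributes a divergence. Indeed,
\begin{multline*}
\{F,F'\}_1=\pa_\alpha\big((\pa_{p_\alpha}F)F'\big)
-\pa_{p_\alpha}\big((\pa_\alpha F)F'\big)\\
+\pa_{\theta^\alpha}\big((\pa_{\eta_\alpha}F)F'\big)
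+\pa_{\eta_\alpha}\big((\pa_{\theta^\alpha}F)F'\big),
\end{multline*}
so that $\langle\{F,F'\}_1\rangle=\pa_\alpha\langle(\pa_{p_\alpha}F)F'\rangle$.
As $\pa_{p_\alpha}\otimes1$ commutes with $\mathcal P$, we can use this
twice. With \eqref{symbol} and \eqref{div} we obtain
\[
\langle\{\sigma,E_0\}_2\rangle
=\pa_\alpha\pa_\beta\langle(\pa_{p_\alpha}\pa_{p_\beta}\sigma)E_0\rangle
=-2\pa_i\pa_{\bar j}(g^{i\bar j}\rho_0)=2\Delta\rho_0 .
\]
By Lemma~\ref{key}, \eqref{wigner} therefore becomes
\[
\rho_2=\frac{\eps^2u^2}{12}\,h_{WP}\,\rho_0-\frac u{12}\,\Delta\rho_0 .
\]
Integrate over $Z$. The last term drops out, and the coefficient of
$\eps^2u^2$ is $\frac1{12}h_{WP}\int_Z\rho_0|_{\eps=0}$. This integral
is the constant term of $\Str e^{-u\Delta}$. The nonzero eigenvalues
cancel in that supertrace, which is thus equal to $\chi_Z$ for every
$u$.
\qed

\end{document}
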